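# Counting the exceptional parallels of a flat front in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kokubu, Rossman, Saji, Umehara and Yamada proved that all but finitely many parallels of a complete non-rotational flat front in $\mathbb H^3$ have only cuspidal edges and swallowtails as singularities. We bound the number of exceptions explicitly. For regular ends the bound is quadratic in the Euler characteristic, and it also bounds the number of swallowtails of each parallel. For both counts the quadratic order is optimal, already in genus zero with embedded ends. We also extend the qualitative theorem to real-analytic elliptic Weingarten fronts in all three space forms, with no completeness assumption.

## 1. Known and new results

A *front* is a map $f$ from a connected surface $M$ to $\mathbb R^3$, $\mathbb S^3$ or $\mathbb H^3$, with a unit normal $\nu$ such that $(f,\nu)$ is an immersion. Its *parallels* are $f_t=\exp_f(t\nu)$. We call a singular point *exceptional* if it is neither a cuspidal edge nor a swallowtail, up to diffeomorphisms of source and target. Put
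$$\mathcal E(f)=\{(t,f_t(p)) : p\text{ is an exceptional point of }f_t\},$$
and let $\operatorname{Exc}(f)\subset\mathbb R$ be the set of values $t$ that occur. Let $\operatorname{sw}(f)$ be the number of points of $M$ at which $f$ has a swallowtail.

A flat front in $\mathbb H^3$ is *complete* if its first fundamental form agrees with a complete Riemannian metric outside a compact set. Then $M$ is a compact Riemann surface $X$ of genus $g$ with $N$ points removed, called the *ends*. The Hopf differential $Q$ is meromorphic on $X$, and an end $p$ is *regular* if $\operatorname{ord}_pQ\ge-2$ [GMM, KUY].

### Previous results

The main global theorem of [KRSUY] is the following.

> **[KRSUY, Theorem 1.2].** If a complete flat front $f$ in $\mathbb H^3$ is not a covering of an hourglass, then $\operatorname{Exc}(f)$ is finite.

The proof is by compactness and gives no bound. The fronts of revolution are understood completely: $\operatorname{Exc}(f)$ is empty for horospheres and snowmen, one point for cylinders, and $\mathbb R$ for hourglasses.

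The local criteria of [KRSUY] have since been extended to $A_k$ singularities [SUY], to parallels of general surfaces and fronts [FH, T], and to linear Weingarten fronts of Bryant type [KU]. The global theory of flat fronts was developed further in [KRUY]. To my knowledge, the theorem above has remained the best result on $\operatorname{Exc}(f)$, and no general upper bound for $\operatorname{sw}(f)$ was known.

### New results

For a complete flat front with $Q\not\equiv0$, put
$$m=2g-2+N+\frac12\sum_{\text{ends }p}\max(0,\,-2-\operatorname{ord}_pQ).$$
If all ends are regular, then $m=-\chi(M)$.

**Theorem A.** *Let $f$ be a complete flat front in $\mathbb H^3$ that is not a covering of a front of revolution. Let $U$ be its number of umbilic points, and put $d=2m+2U$. Then $d\le 6m$, and*
$$\#\operatorname{Exc}(f)\le\#\mathcal E(f)\le d(d+1),\qquad \operatorname{sw}(f_t)\le d(d+1)\quad\text{for all }t.$$
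*In particular, if the ends are regular, all these numbers are at most $36\chi(M)^2+6|\chi(M)|$.*

**Theorem B.** *Let $N\ge32$ and $n=\lfloor (N+1)/11\rfloor$. Among the complete flat fronts of genus zero with exactly $N$ ends, all regular and embedded, there is one with $\#\operatorname{Exc}(f)\ge n(n-1)$, and there is one with $\operatorname{sw}(f)\ge n(n-1)$.*

Thus in this class the maxima of both counts have exact order $N^2$. They lie between $(1/121-o(1))N^2$ and $36N^2$. I do not determine the optimal constants.

The order is also optimal for regular ends in every fixed genus $g$. Indeed, a double cover branched over $2g+2$ of the ends has genus $g$, has $2N-2g-2$ regular ends, and decreases neither count.

The third theorem removes both flatness and completeness. Call $f$ an *elliptic Weingarten front* if $(f,\nu)$ is real-analytic and, near each point, some parallel is an immersion whose principal curvatures satisfy a real-analytic relation
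$$\Phi(\kappa_1,\kappa_2)=0,\qquad \Phi_{\kappa_1}\Phi_{\kappa_2}>0 .$$
Examples are flat fronts in $\mathbb H^3$, linear Weingarten fronts of Bryant type, and all surfaces of constant mean curvature. Call $f$ *rotational* if $\langle Y\circ f,\nu\rangle\equiv0$ for some Killing field $Y\neq0$ that generates the rotations about a geodesic.

**Theorem C.** *Let $f$ be a non-rotational elliptic Weingarten front in $\mathbb R^3$, $\mathbb S^3$ or $\mathbb H^3$.*

1. *For every compact $C\subset M$, only finitely many $f_t$ have an exceptional point in $C$. (In $\mathbb S^3$, $t$ is counted modulo $\pi$.) In particular, $\operatorname{Exc}(f)$ is at most countable.*
2. *If $f$ is a complete immersion of finite total curvature that is minimal in $\mathbb R^3$ or has mean curvature one in $\mathbb H^3$, then $\operatorname{Exc}(f)$ is finite.*

*Moreover, countability is optimal: every countable subset of $\mathbb R$ is contained in $\operatorname{Exc}(f)$ for some weakly complete non-rotational flat front $f:\mathbb C\to\mathbb H^3$.*

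## 2. Preliminaries

Suppose that the signed area density of a front equals $\lambda$ up to a nowhere vanishing factor. Let $\eta$ be a nowhere vanishing vector field that lies in $\ker df$ along $\{\lambda=0\}$. We use [KRSUY, Proposition 1.3] in the following form (see also [SUY]).

**Criterion.** *A singular point is a cuspidal edge if and only if $\eta\lambda\ne0$. It is a swallowtail if and only if $\eta\lambda=0$ and $d\lambda\wedge d(\eta\lambda)\neq0$.*

To compare this with the original formulation, note that both models have $d\lambda\ne0$, and that the singular direction $\dot\gamma=(\lambda_y,-\lambda_x)$ satisfies $\det(\dot\gamma,\eta)=\eta\lambda$.

We recall the following facts from [GMM, KUY] and [KRSUY, §§3–4]. Flat fronts in $\mathbb H^3$ are exactly the single-valued maps $f=EE^*$, where $E$ is a holomorphic map from the universal cover of a Riemann surface $M$ to $\mathrm{SL}(2,\mathbb C)$ with
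$$E^{-1}dE=\begin{pmatrix}0&\theta\\ \omega&0\end{pmatrix},\qquad |\omega|^2+|\theta|^2>0 .$$
The front is *weakly complete* if $|\omega|^2+|\theta|^2$ is complete. Its first fundamental form is $|\omega+\bar\theta|^2$, and $Q=\omega\theta$. The parallel $f_t$ has the forms $(e^t\omega,e^{-t}\theta)$. The umbilics are the zeros of $Q$, and they are regular points of every parallel.

At each end of a complete front, in a coordinate $z$ centred there,
$$\omega=z^{\mu}\omega_0\,dz,\qquad\theta=z^{\mu_*}\theta_0\,dz,\qquad \mu,\mu_*\in\mathbb R,\quad\min(\mu,\mu_*)\le-1,\tag{1}$$
where $\omega_0$ and $\theta_0$ are holomorphic and nonzero at $0$.

Assume $Q\not\equiv0$ and put
$$\rho=\theta/\omega,\qquad h=\log\rho,\qquad u=\operatorname{Re}h,\qquad\alpha=dh.$$
Both $u$ and $\alpha$ are single-valued. Away from the umbilics, choose a local coordinate $w=x+iy$ with $Q=dw^2$, and put
$$A=h_w^2=\alpha^2/Q,\qquad B=h_{ww}.$$
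These are the globally defined functions $\zeta_c$ and $\zeta_s$ of [KRSUY]. They satisfy
$$dA=2B\,\alpha .\tag{2}$$

For $f_t$ we may take $\lambda=u-2t$ and $\eta=\partial_y$, because the first fundamental form of $f_t$ equals $4\,dx^2$ where $u=2t$. We have $u_y=-\operatorname{Im}h_w$, and where this vanishes,
$$du\wedge du_y=-h_w\operatorname{Re}B\;dx\wedge dy.$$
The Criterion therefore gives the following version of [KRSUY, Theorem 1.1]. A zero of a map to $\mathbb R^2$ is called *nondegenerate* if the Jacobian does not vanish there.

**Lemma 1.** *A non-umbilic point $p$ is singular for $f_t$ exactly when $u(p)=2t$. In that case:*

- *$p$ is a swallowtail if and only if $A(p)\in(0,\infty)$ and $\operatorname{Re}B(p)\ne0$. Equivalently, $p$ is a nondegenerate zero of $(u-2t,\operatorname{Im}h_w)$.*
- *$p$ is exceptional if and only if either $A(p)=0$, or $A(p)\in(0,\infty)$ and $\operatorname{Re}B(p)=0$.*

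**Remark.** The contribution of irregular ends to $m$ cannot be dropped. For a nonconstant polynomial $P$, the forms $\omega=dz$ and $\theta=P\,dz$ define a complete front on $\mathbb C$. By Lemma 1, $\frac12\log|v|\in\operatorname{Exc}(f)$ for every nonzero critical value $v$ of $P$. This gives arbitrarily many exceptional parallels with fixed topology.

## 3. Proof of Theorem A

We parametrize the set $A^{-1}([0,\infty))$ by the value of $A$. By (2), the derivative of $u$ along it has the sign of $\operatorname{Re}B$. We then combine a Bézout-type count, similar to the one used for lemniscates in [OP], with a monotonicity argument in the spirit of Rolle and Khovanskii [Kh].

By [KRSUY, Proposition 4.7], a complete flat front with $Q\not\equiv 0$ has constant $A$ only if it covers a front of revolution. So $A$ is nonconstant. Let $S\subset X$ be the finite set of ends and umbilics.

**Lemma 2.** *The functions $A$ and $B$ are meromorphic on $X$ and holomorphic off $S$. The function $u$ extends continuously to a map $X\to[-\infty,\infty]$. Moreover:*

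1. *At each pole of $A$, the function $B/A$ has a finite nonzero real value.*
2. *If $p\in S$ and $A(p)\ne\infty$, then $B(p)=0$, and either $u(p)=\pm\infty$ or $A(p)=0$.*
3. *$\deg A=d\le6m$.*

*In particular, $B/(1+|A|)$ is bounded.*

*Proof.* Let $p\in S$. Let $\mu,\mu_*$ be the orders of $\omega,\theta$ at $p$, and put $a=\mu_*-\mu$ and $k=\mu+\mu_*=\operatorname{ord}_pQ$. Then $\alpha-a\,dz/z$ is holomorphic at $p$, and $u-a\log|z|$ is continuous. This proves the assertions about extension, using (2) for $B$.

Suppose $a\ne0$. Then $u(p)=\pm\infty$, $\operatorname{ord}_pA=-k-2$, and
$$B=\frac{zA'(z)}{2a+O(z)} .$$
If $A(p)$ is finite, then $B(p)=0$. Otherwise $B/A\to-(k+2)/(2a)$, which is real and nonzero.

Suppose $a=0$. Then $p$ is an end, since at an umbilic exactly one of $\omega,\theta$ vanishes. By (1), $\ell=-k/2\ge1$. Now $h$ is holomorphic at $p$, and $d/dw$ is $z^\ell\,d/dz$ times a holomorphic function. Hence $h_w=O(|z|^\ell)$ and $h_{ww}=O(|z|^{2\ell-1})$, so $A(p)=B(p)=0$. This proves parts 1 and 2.

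In both cases the pole order of $A$ is $\max(0,k+2)$. Since $\sum_{p\in S}\operatorname{ord}_pQ=4g-4$,
$$\deg A=\sum_{p\in S}(\operatorname{ord}_pQ+2)+\sum_{\text{ends}}\max(0,-2-\operatorname{ord}_pQ)=2m+2U .$$
Finally,
$$U\le\sum_{\text{umbilics}}\operatorname{ord}_pQ=4g-4-\sum_{\text{ends}}\operatorname{ord}_pQ\le2m .\qquad\square$$

Choose continuous paths $p_1,\dots,p_d:[0,\infty)\to X$ such that $p_1(s),\dots,p_d(s)$ list the fibre $A^{-1}(s)$ with multiplicity. They are obtained by lifting the intervals between consecutive critical values and concatenating the lifts. Put
$$r_j(s)=\operatorname{Re}B(p_j(s)).$$
By Lemma 2, each $r_j$ is a continuous real function and is nonzero for all large $s$.

**Lemma 3.** *For all but finitely many $c\in\mathbb R$,*
$$\sum_{j=1}^d\#\{s>0:r_j(s)=c\}\le d^2 .$$

*Proof.* If neither $s\in\mathbb C$ nor $\bar s$ is a critical value of $A$, put
$$R_c(s)=\prod_{p\in A^{-1}(s)}\ \prod_{q\in A^{-1}(\bar s)}\bigl(B(p)+\overline{B(q)}-2c\bigr).$$
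Locally each of the $d^2$ factors is holomorphic in $s$, and the product is single-valued. By Lemma 2 it is bounded by a constant times $(1+|s|)^{d^2}$. Hence $R_c$ extends to a polynomial of degree at most $d^2$.

For a fixed $s$, the product is a nonzero polynomial in $c$. So $R_c\not\equiv0$ for all but finitely many $c$. Exclude also the finitely many values that the $r_j$ take at critical values of $A$.

If now $r_j(s)=c$ for exactly $l\ge1$ indices $j$, then $s$ is a regular value of $A$. The $l$ factors with $p=q=p_j(s)$ vanish at $s$. So $s$ is a root of $R_c$ of multiplicity at least $l$. $\square$

Let $O_j=\{s>0:r_j(s)\neq0\}$, and let $n_j$ be its number of components. We claim that
$$\sum_{j=1}^d n_j\le d^2+d.\tag{3}$$

For each $j$, select a finite number $n_j'$ of components of $O_j$, and one point in each. Take $c>0$ smaller than $|r_j|$ at all the selected points, and such that Lemma 3 applies to both $c$ and $-c$.

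The function $r_j$ vanishes at every endpoint of a component, except possibly at $0$ and $\infty$. The intermediate value theorem thus gives at least $2n_j'-2$ distinct solutions of $|r_j|=c$. Hence $\sum_j(2n_j'-2)\le2d^2$, which proves (3).

Whenever $p_j(s)\notin S$ and $dA\ne0$ at $p_j(s)$, the path $p_j$ is differentiable at $s$, and (2) gives
$$\alpha(p_j')=\frac1{2B},\qquad (u\circ p_j)'=\frac{r_j}{2|B|^2}.\tag{4}$$
This holds for all but finitely many $s$.

**Swallowtails.** Let $s\in O_j$. Then $p_j(s)\notin S$ by part 2 of Lemma 2. Both $\alpha$ and $B$ are nonzero at $p_j(s)$, so $dA\neq0$ there and (4) holds. Thus $u\circ p_j$ is strictly monotone on each component of $O_j$.

By Lemma 1, every swallowtail of $f_t$ has the form $p_j(s)$ with $s\in O_j$ and $u(p_j(s))=2t$. Each component contributes at most one. So $\operatorname{sw}(f_t)\le d^2+d$ by (3).

**Exceptional points.** Since $O_j$ contains all large $s$, the set $[0,\infty)\setminus O_j$ consists of exactly $n_j$ compact intervals, some of which may be points. By Lemma 1, every exceptional point of every parallel lies in $p_j(J)$ for some $j$ and some such interval $J$. By (3), it suffices to show that each pair $(j,J)$ contributes at most one element to $\mathcal E(f)$.

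The function $u\circ p_j:J\to[-\infty,\infty]$ is continuous. By (4) it is locally constant off a finite set, so it is constant. If the constant is infinite, $J$ contributes nothing.

Otherwise call the constant $2t$. By part 2 of Lemma 2, $p_j(s)\notin S$ for all $s\in J\setminus\{0\}$. For all but finitely many $s\in J$,
$$dw(p_j')=\frac1{2Bh_w}\in i\mathbb R ,$$
because $h_w$ is real and $B$ is imaginary. So $p_j'$ is a multiple of the null vector $\partial_y$ of $f_t$. Therefore $f_t\circ p_j$ is constant on the interval $\{s\in J:p_j(s)\in M\}$. This proves Theorem A. $\blacksquare$

## 4. Proof of Theorem B

We first construct a large family of fronts with embedded ends and no period problem. We then show that this family approximates arbitrary polynomial data, using a number of ends that is linear in the degree. Finally we choose data with quadratically many special points.

A subscript $G$ or $W$ denotes differentiation with respect to that function. For example, $\Delta_G=d\Delta/dG$.

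### 4.1. Fronts with embedded ends

The *hyperbolic Gauss maps* of $f=EE^*$ are $G=E_{11}/E_{21}$ and $G_*=E_{12}/E_{22}$. An end is regular exactly when they extend meromorphically to it [GMM].

We use the main theorem of [KUY]: *a complete flat front with $N$ ends, all regular, satisfies $\deg G+\deg G_*\ge N$, with equality if and only if all ends are embedded.* The matrix in the next proof is a rewriting of the representation formula of [KUY].

**Lemma 4.** *Let $G$ be a rational function of degree $n\geq 2$ whose poles and critical points on $\mathbb P^1$ are all simple. Let $\beta\not\equiv0$ be a meromorphic 1-form on $\mathbb P^1$ with exactly $L$ poles, all simple and with residues in $(-\frac12,\frac12)$. Suppose that $\beta$ has no zero or pole at a pole or critical point of $G$. Put $\Delta=\exp\int\beta$.*

*Then there is a flat front of genus zero with*
$$Q=-\frac{\Delta_{GG}}{\Delta}\,dG^2,\qquad\rho=-\Delta^3\Delta_{GG}\tag{5}$$
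*such that it and all its parallels are complete and have exactly $L+3n-2$ ends, all regular and embedded.*

*Proof.* Let $M$ be $\mathbb P^1$ with the $L$ poles of $\beta$, the $n$ poles of $G$ and the $2n-2$ critical points of $G$ removed. Put
$$E=\begin{pmatrix}G/\Delta&G\Delta_G-\Delta\\ 1/\Delta&\Delta_G\end{pmatrix}.$$
Then $\det E=1$, and $E^{-1}dE$ is off-diagonal with
$$\omega=-\Delta^{-2}dG,\qquad\theta=\Delta\,d(\Delta_G).$$
This gives (5), and $\omega$ has no zero on $M$.

Since the residues are real, continuation along a loop multiplies $\Delta$ by a number of modulus one. It therefore multiplies $E$ on the right by a diagonal unitary matrix. So $EE^*$ is a flat front on $M$.

The orders of $(\omega,\theta)$ at the punctures are:

- $(-2a,\,2a-2)$ at a pole of $\beta$ with residue $a$;
- $(-2,1)$ at a pole of $G$;
- $(1,-2)$ at a critical point of $G$.

In each case the two orders differ, and the smaller is less than $-1$. Since $|e^t\omega+e^{-t}\bar\theta|\ge\bigl|e^t|\omega|-e^{-t}|\theta|\bigr|$, every parallel is complete.

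The Gauss maps of every parallel are $G$ and $G_*=G-dG/\beta$. Both are rational, so the ends are regular. The poles of $G_*$ are the $L-2$ zeros of $\beta$, counted with multiplicity, and a double pole at each pole of $G$. Hence $\deg G+\deg G_*=L+3n-2$, and all ends are embedded. $\square$

### 4.2. Approximation of polynomial data

**Lemma 5.** *Let $W$ and $H$ be polynomials with $\deg W=n\ge2$ and $\deg H\le2n$. Let $\Omega=\{z\in\mathbb C:W'(z)\ne0\}$ and $N\ge11n-1$. Then there are fronts $f^k$ as in Lemma 4, each with exactly $N$ ends, and numbers $\sigma_k,\varepsilon_k>0$, such that*
$$Q_k/\sigma_k\to dW^2,\qquad \varepsilon_k^{-1}\log(\rho_k/\sigma_k)\to H$$
*uniformly on compact subsets of $\Omega$. Each such subset lies in the domain of $f^k$ for large $k$.*

*Proof.* Fix $\varepsilon>0$. Integrating twice against $dW$ gives a polynomial
$$V=\sum_{r=1}^{D}c_rz^r,\qquad D=4n,\qquad V_{WW}=-(1+\varepsilon H).$$
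Put $L=N-3n+2$, so that $L\ge2D+1$. For $R>1$ and $1\le j\le L$ define
$$q_j=R\,e^{2\pi ij/L},\qquad a_j=-\frac2L\operatorname{Re}\bigl(q_jV'(q_j)\bigr),\qquad V^R(z)=\sum_{j=1}^L a_j\log(1-z/q_j).$$

Summing over roots of unity shows that $\sum a_j=0$. It also shows that, for $l\ge1$, the coefficient of $z^l$ in $V^R$ is
$$\frac1l\sum_{r=1}^D rR^{r-l}\bigl(c_r\mathbf 1_{r\equiv l}+\bar c_r\mathbf 1_{r\equiv-l}\bigr),$$
with congruences modulo $L$. For $l\le D$ this equals $c_l$, because $L>2D$. For $l>D$ it is $O(R^{D-l})$, uniformly in $l$. Hence $V^R\to V$ locally uniformly on $\mathbb C$ as $R\to\infty$.

For each $R$, change the real numbers $a_j$ slightly so that all are nonzero and their sum is still zero. Make the change so small that the convergence persists. Then $dV^R$ has exactly $L$ poles on $\mathbb P^1$, all simple and with real residues.

Among rational maps of degree $n$, there are maps $G$ arbitrarily close to $W$ whose poles and critical points are simple and avoid the zeros and poles of $dV^R$. Indeed, maps with simple critical points are dense. Postcomposing with a generic Möbius map near the identity makes the poles simple, and precomposing with another achieves the avoidance.

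For small $\sigma>0$, apply Lemma 4 to $G$ and $\beta=\sigma\,dV^R$, with $\Delta=e^{\sigma V^R}$ on $|z|<R$. The resulting front has $N$ ends, and by (5),
$$Q/\sigma=-\bigl(V^R_{GG}+\sigma(V^R_G)^2\bigr)dG^2,\qquad \rho/\sigma=-e^{4\sigma V^R}\bigl(V^R_{GG}+\sigma(V^R_G)^2\bigr).$$

Let first $\sigma\to0$, then $G\to W$, then $R\to\infty$. These two expressions tend to $(1+\varepsilon H)\,dW^2$ and $1+\varepsilon H$, locally uniformly on $\Omega$, and the ends leave every compact subset of $\Omega$. Finally, $\varepsilon^{-1}\log(1+\varepsilon H)\to H$ as $\varepsilon\to0$. A diagonal sequence has the required properties. $\square$

**Corollary 6.** *In Lemma 5, the following hold for large $k$.*

1. *If $(\operatorname{Im}H_W,\operatorname{Re}H_{WW})$ has $r$ nondegenerate zeros in $\Omega$ at which $\operatorname{Re}H$ takes distinct values, then $\#\operatorname{Exc}(f^k)\ge r$.*
2. *If $(\operatorname{Re}H,\operatorname{Im}H_W)$ has $r$ nondegenerate zeros in $\Omega$, then some parallel of $f^k$ has at least $r$ swallowtails.*

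*Proof.* On disjoint small discs about the zeros, put
$$H_k=\varepsilon_k^{-1}\log(\rho_k/\sigma_k),\qquad dW_k=(Q_k/\sigma_k)^{1/2},$$
with the sign chosen so that $dW_k\to dW$. For the front $f^k$,
$$u=\log\sigma_k+\varepsilon_k\operatorname{Re}H_k,\qquad h_w=\frac{\varepsilon_k}{\sqrt{\sigma_k}}\frac{dH_k}{dW_k},\qquad h_{ww}=\frac{\varepsilon_k}{\sigma_k}\frac{d^2H_k}{dW_k^2}.$$
The data are holomorphic, so they converge with all derivatives. Nondegenerate zeros therefore persist, and distinct values stay distinct. Now apply Lemma 1, taking $2t=\log\sigma_k$ in part 2. $\square$

### 4.3. Choice of the data

We use two pencils of lines, as in Wilmshurst's harmonic polynomials with many zeros [W]. Let $n\ge3$ and put
$$\varphi=e^{i\pi/4}z^n,\qquad P=(1+z)^n-1 .$$
The set $\{\operatorname{Im}\varphi=0\}$ consists of $n$ lines through $0$, with directions $(j-\frac14)\pi/n$. The set $\{\operatorname{Im}P=0\}$ consists of $n$ lines through $-1$, with directions $j\pi/n$.

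Discard the real axis from the second family. The two families then meet transversally in a set $\Lambda$ of $n(n-1)$ points, none equal to $0$ or $-1$. Each is a nondegenerate zero of $(\operatorname{Im}\varphi,\operatorname{Im}P)$.

Clearly $\varphi\ne0$ on $\Lambda$. Also $P\ne0$ on $\Lambda$. Indeed, a nonzero root of $P$ has the form $z=2i\sin(\pi l/n)e^{\pi il/n}$. For such $z$ we have $z^n\in(\mathbb R\cup i\mathbb R)\setminus\{0\}$, so $\varphi(z)\notin\mathbb R$.

**Many swallowtails.** Take $W=i(1+z)^n$ and $H=W+\delta\int_0^z\varphi\,dW$ with $\delta>0$. Then $\Lambda\subset\Omega$, and
$$(\operatorname{Re}H,\ \delta^{-1}\operatorname{Im}H_W)=\Bigl(-\operatorname{Im}P+\delta\operatorname{Re}\int_0^z\varphi\,dW,\ \operatorname{Im}\varphi\Bigr).$$
For small $\delta$, this map has a nondegenerate zero near each point of $\Lambda$. Part 2 of Corollary 6 gives a front with at least $n(n-1)$ swallowtails.

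**Many exceptional parallels.** Take polynomials with $W'=iP/z$ and $H'=\varphi W'$. Their degrees are $n$ and $2n$, and $\Lambda\subset\Omega$. We have
$$H_W=\varphi,\qquad\operatorname{Re}H_{WW}=\operatorname{Re}\frac{n\varphi}{iP}=n\operatorname{Im}\frac{\varphi}{P}.$$
At a point of $\Lambda$, both $\varphi$ and $P$ are real and nonzero, and
$$d\operatorname{Im}(\varphi/P)=P^{-2}\,(P\,d\operatorname{Im}\varphi-\varphi\,d\operatorname{Im}P).$$
So every point of $\Lambda$ is a nondegenerate zero of $\Psi_H=(\operatorname{Im}H_W,\operatorname{Re}H_{WW})$.

It remains to separate the values of $\operatorname{Re}H$. Keep $W$ fixed. Consider all polynomials $H$ of degree at most $2n$, each with a choice of $n(n-1)$ distinct nondegenerate zeros of $\Psi_H$ in $\Omega$. Pick one for which $\operatorname{Re}H$ takes as many values as possible on the chosen zeros.

Suppose that two chosen zeros $p\ne q$ give the same value. By Hermite interpolation there is a polynomial $K$ of degree at most $5\le2n$ with
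$$K(p)=0,\qquad K(q)=1,\qquad K'=K''=0\ \text{ at }p\text{ and }q .$$
Replace $H$ by $H+sK$ with $s\neq0$ real and small. The chosen zeros move continuously and stay nondegenerate, and distinct values stay distinct. The zeros $p$ and $q$ do not move, and their values now differ by $s$. This contradicts maximality.

So all $n(n-1)$ values are distinct, and part 1 of Corollary 6 applies. For $N\ge32$, the number $n=\lfloor(N+1)/11\rfloor$ satisfies $n\ge3$ and $N\ge11n-1$. This proves Theorem B. $\blacksquare$

## 5. Proof of Theorem C

We use two facts about the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$, generated by restricted analytic functions and the exponential [DM]. Every definable set is a finite union of connected analytic submanifolds. In particular, a countable definable subset of $\mathbb R$ is finite. Recall also that definability is preserved under taking derivatives and images.

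### Part 1

By compactness it suffices to work on a small closed coordinate disc. The function $\langle Y\circ f,\nu\rangle$ is the same for all parallels, since a Killing field has constant inner product with the velocity of a geodesic. So we may replace $f$ by a parallel and assume that, near the disc, $f$ is an analytic immersion satisfying $\Phi(\kappa_1,\kappa_2)=0$.

Put $\tau(t)=1/t$, $\cot t$ or $\coth t$, according as the ambient curvature $c$ is $0$, $1$ or $-1$. Then $f_t$ is singular exactly where a principal curvature equals $\tau(t)$. Each value of $\tau$ determines $t$, modulo $\pi$ when $c=1$.

The function $s\mapsto\Phi(s,s)$ is locally strictly monotone. So if the disc is small, all its umbilics have the same principal curvature, and they contribute at most one value of $t$.

Away from the umbilics, let $\kappa$ be the larger or the smaller principal curvature, and let $e$ be a local nowhere vanishing field in its principal direction. Apply the Criterion with $\lambda=\kappa-\tau(t)$ and $\eta=e$. The exceptional points in the disc that belong to $\kappa$, taken over all parallels, form the set
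$$\Sigma=\{\kappa\in\operatorname{range}\tau,\quad e\kappa=0,\quad d\kappa\wedge d(e\kappa)=0\}.\tag{6}$$
This set does not depend on the choice of $e$, and it is definable. We must show that $\kappa(\Sigma)$ is finite.

Suppose not. Then $\kappa$ is nonconstant on one of the finitely many connected analytic manifolds that make up $\Sigma$. So $\Sigma$ contains an analytic arc $\gamma$ with $d\kappa(\gamma')\ne0$.

Near a point $p$ of $\gamma$, the other principal curvature is $F(\kappa)$, where $F$ is analytic, $F'<0$ and $F(\kappa)\ne\kappa$. Take analytic curvature-line coordinates in which the fundamental forms are
$$\mathrm I=a^2dx^2+b^2dy^2,\qquad \mathrm{II}=\kappa a^2dx^2+F(\kappa)\,b^2dy^2,\qquad a,b>0 .$$
The Codazzi equations are
$$(\log a)_y=\frac{\kappa_y}{F-\kappa},\qquad(\log b)_x=\frac{F'\kappa_x}{\kappa-F}.$$
After reparametrizing $x$ and $y$ separately, we may therefore assume that $a$ and $b$ are functions of $\kappa$ alone, with
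$$\frac{a'}a=\frac1{F-\kappa},\qquad\frac{b'}b=\frac{F'}{\kappa-F}.$$
Since $F'<0$, we get $a'b'>0$. The Gauss equation becomes
$$\Bigl(\frac{b'}a\kappa_x\Bigr)_x+\Bigl(\frac{a'}b\kappa_y\Bigr)_y=-(c+\kappa F)\,ab .$$
This equation is elliptic and does not involve $x$ explicitly. Differentiating it in $x$ shows that $v=\kappa_x$ satisfies a homogeneous linear elliptic equation of second order with analytic coefficients.

Along $\gamma$, condition (6) gives $v=0$ and $d\kappa\wedge dv=0$. Thus $dv$ is a multiple of $d\kappa$ there. Since $dv(\gamma')=0$ and $d\kappa(\gamma')\ne0$, the multiple is zero. So $v$ has zero Cauchy data on $\gamma$, which is non-characteristic by ellipticity. Uniqueness in the Cauchy–Kovalevskaya theorem gives $v\equiv0$ near $p$.

Both fundamental forms are therefore independent of $x$ near $p$. By the fundamental theorem of surface theory, translation in $x$ is induced by ambient isometries. So there is a Killing field $Y\ne0$ with $(f_t)_x=Y\circ f_t$ near $p$ for all $t$.

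Choose $t$ with $\tau(t)=\kappa(p)$. Then $Y$ vanishes at $f_t(p)$. In a three-dimensional space form, a nonzero Killing field with a zero generates the rotations about a geodesic. The analytic function $\langle Y\circ f,\nu\rangle$ vanishes near $p$, hence on all of $M$. So $f$ is rotational, which is a contradiction.

### Part 2

We use the structure theorems of Osserman [O, §9] and Bryant [B]. In both cases $M$ is conformally a compact Riemann surface with finitely many points removed, and the $(2,0)$-part $q\,dz^2$ of the second fundamental form extends meromorphically. Moreover, in a suitable coordinate at each end, the Gaussian curvature $K$ satisfies
$$-K\,ds^2=\frac{4\mu^2|z|^{2\mu-2}}{(1+|z|^{2\mu})^2}\,|dz|^2\qquad\text{for some }\mu>0.$$
The totally umbilic cases, the plane and the horosphere, are rotational and so do not occur.

Let $H_0\in\{0,1\}$ be the mean curvature. Near an end, the principal curvatures are
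$$H_0\pm\sqrt{-K}=H_0\pm\frac{2\mu^2|z|^{2\mu-2}}{|q(z)|\,(1+|z|^{2\mu})^2},$$
and the principal directions are those on which $q\,dz^2$ is real.

On a small punctured disc about the end, these data are definable in $\mathbb R_{\mathrm{an},\exp}$. Hence so are the set $\Sigma$ of (6) and its image $\kappa(\Sigma)$. By part 1 this image is countable, so it is finite. Applying part 1 to the compact complement of these punctured discs completes the proof.

### Optimality of countability

Enlarge the given countable set to a sequence of distinct numbers $t_1,t_2,\dots$. By the classical interpolation theorem for entire functions, there is an entire $h$ with
$$h(j)=2t_j,\qquad h'(j)=0\qquad(j=1,2,\dots).$$
The forms $\omega=dz$ and $\theta=e^h\,dz$ define a flat front on $\mathbb C$. It is weakly complete because $|\omega|^2+|\theta|^2\ge|dz|^2$. The function $A=(h')^2e^{-h}$ vanishes at each $j$, so $t_j\in\operatorname{Exc}(f)$ by Lemma 1.

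Suppose that $f$ were rotational. The rotations would induce a nontrivial local flow on the regular set that preserves both fundamental forms, and hence preserves $A$. The holomorphic function $A$ would then be constant along arcs, hence constant, hence zero. This is impossible because $h$ is nonconstant. $\blacksquare$
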